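\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\la{\lambda}
\def\mub{\overline{\mu}}
\def\ut{\tilde{u}}
\def\F{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{lemA}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of uniform spreading for road-field systems with concentrating exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the exchange kernels of the nonlocal road-field model concentrate on the road, one obtains the local model of Berestycki, Roquejoffre and Rossi. A.~Pauthier proved that Fisher-KPP spreading is uniform in this singular limit. We give a short proof of his theorem. It uses one explicit family of supersolutions, a contraction argument with the heat kernel, and an induction in time. It needs no resolvent estimate, and no information on the spreading speeds or steady states of the nonlocal model. The smallness assumption on the initial datum is removed.
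\end{abstract}

\section{Introduction}

\paragraph{Presentation of the models}
A population has density $v(t,x,y)$ in the plane, called the field, and density $u(t,x)$ on the line $\{y=0\}$, called the road. In the nonlocal model of \cite{P1}, the two densities solve
\begin{equation}\label{nonlocal}
\begin{cases}
\partial_t u-D\partial_{xx}u=-\mub u+\int\nu_\e(y)v(t,x,y)\,dy & x\in\R,\ t>0\\
\partial_t v-d\Delta v=f(v)+\mu_\e(y)u-\nu_\e(y)v & (x,y)\in\R^2,\ t>0,
\end{cases}
\end{equation}
where $\mu_\e(y)=\e^{-1}\mu(y/\e)$, $\nu_\e(y)=\e^{-1}\nu(y/\e)$, $\mub=\int\mu$ and $\int\nu=1$. Replacing the kernels by their limits $\mu_0:=\mub\delta_0$ and $\nu_0:=\delta_0$ gives the local model of \cite{BRR}, in which $v$ is continuous across the road and
\begin{equation}\label{local}
\begin{cases}
\partial_t u-D\partial_{xx}u=-\mub u+v(t,x,0) & x\in\R,\ t>0\\
\partial_t v-d\Delta v=f(v) & y\neq0,\ t>0\\
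-d\left\{\partial_yv(t,x,0^+)-\partial_yv(t,x,0^-)\right\}=\mub u-v(t,x,0) & x\in\R,\ t>0.
\end{cases}
\end{equation}
Solutions of (\ref{local}) invade the road at a speed $c_0^*>0$ and leave the state $(1/\mub,1)$ behind them. The question, answered by Pauthier in \cite{P2}, is whether (\ref{nonlocal}) behaves in the same way for all large $t$ and all small $\e$ simultaneously.

\paragraph{Assumptions}
The constants $d,D,\mub$ are positive. The kernels $\mu,\nu$ are smooth, nonnegative and supported in $(-1,1)$. They need not be even. An \emph{initial datum} is a pair $(u_0,v_0)\not\equiv(0,0)$ of nonnegative, continuous, compactly supported functions. The function $f$ is Lipschitz on $\R$ with constant $L$, is $C^1$ on $[0,1]$, and satisfies
\begin{equation}\label{kpp}
f(0)=f(1)=0,\qquad 0<f(s)\leq f'(0)s\ \text{ on }(0,1),\qquad f<0\ \text{ on }(1,+\infty).
\end{equation}
The last condition is the convention of \cite{BRR,P1}. It is implicit in \cite{P2}, where $f$ is negative at infinity and positive steady states are unique: a zero $s>1$ of $f$ would give (\ref{local}) the second steady state $(s/\mub,s)$. The coercivity condition $\lim_{s\to+\infty}f(s)/s<-2/d$ of \cite{P2} is not needed here.

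\paragraph{Main results of the paper}
We write $(u_\e,v_\e)$ and $(u,v)$ for the solutions of (\ref{nonlocal}) and (\ref{local}) with the same initial datum.

\begin{theorem}\label{main}
Let $(u_0,v_0)$ be any initial datum, and let $\eta>0$.
\begin{itemize}
\item If $c>c_0^*$, there are $T_0,\e_0>0$ such that $\displaystyle\sup_{|x|>ct}|u_\e(t,x)|<\eta$ for all $t>T_0$ and $\e<\e_0$.
\item If $0<c<c_0^*$, there are $T_0,\e_0>0$ such that $\displaystyle\sup_{|x|<ct}\Big|u_\e(t,x)-\frac1\mub\Big|<\eta$ for all $t>T_0$ and $\e<\e_0$.
\end{itemize}
\end{theorem}

This is Theorem 2 of \cite{P2}, without the restriction $(u_0,v_0)\leq(m/\mub,m)$ imposed there. Along the way we prove Theorem 3 of \cite{P2}, with uniformity down to $t=0$.

\begin{theorem}\label{finite}
For every initial datum and every $T>0$,
$$
\sup_{0\leq t\leq T}\Big(\|(u_\e-u)(t)\|_{L^\infty(\R)}+\|(v_\e-v)(t)\|_{L^\infty(\R^2)}\Big)\underset{\e\to0}{\longrightarrow}0 .
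$$
\end{theorem}

The idea for the lower bound in Theorem \ref{main} is as follows. Under (\ref{local}), a small bump placed on the road grows in finite time into a long plateau of height close to $1/\mub$. By Theorem \ref{finite}, the same happens under (\ref{nonlocal}) for small $\e$. Translates of the bump fit under the plateau, so the argument can be repeated indefinitely with the same $\e$.

\paragraph{Bibliographical background}
The only earlier proof of Theorem \ref{main} that we know is that of \cite{P2}. It establishes the convergence of the spreading speeds through a nonlinear eigenvalue problem, and the convergence of the steady states through a phase plane analysis. It then obtains finite time convergence from resolvent estimates in Fourier variables, and concludes with a convergent family of travelling subsolutions. We keep from \cite{P2} the plan of combining finite time convergence with comparison, but use none of its lemmas. Apart from standard facts on the heat equation, we rely only on Proposition \ref{known} below. It concerns the local system alone, and is also an input of \cite{P2}.

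Our tools have precedents. Duhamel's formula with measure coefficients, and the $t^{-1/2}$ bound behind it, were used by Liang, Lin and Matano \cite{LLM} for a scalar KPP equation. Terms concentrating near a boundary were studied in \cite{AJR}. Iterating a finite time comparison with translates goes back to Weinberger \cite{W}, and is also the principle of block constructions such as \cite{BD}. Exponential supersolutions for road-field systems come from \cite{BRR,P1}. Our way of correcting them near the road is in the spirit of Evans' perturbed test functions \cite{E}.

\paragraph{Organisation of the paper}
Section \ref{secsuper} gives the upper bounds. Theorem \ref{finite} is proved in Section \ref{secfinite}, independently of those bounds, and Theorem \ref{main} in Section \ref{secspread}. The Appendix contains the comparison principle for (\ref{nonlocal}).

\section{Uniform supersolutions}\label{secsuper}

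\subsection{Prerequisite: the local speed of propagation}

\begin{prop}[{\cite[Proposition 3.1, Theorem 1.1 and Section 5]{BRR}}]\label{known}
The spreading speed $c_0^*$ of (\ref{local}) has the following properties.
\begin{enumerate}
\item For an initial datum with $v_0$ even in $y$, (\ref{local}) has a nonnegative bounded classical solution, and $\inf_{|x|\leq ct}u(t,x)\to1/\mub$ as $t\to+\infty$ whenever $0<c<c_0^*$.
\item There are $\la>0$ and $\beta\geq0$ such that, for $c=c_0^*$,
\begin{equation}\label{dispersion}
c\la-D\la^2+\mub\geq\frac{\mub}{1+2d\beta},\qquad c\la-d\la^2-d\beta^2\geq f'(0).
\end{equation}
\end{enumerate}
\end{prop}

The paper \cite{BRR} works in a half-plane. When $v$ is even, $(u,v)$ solves (\ref{local}) exactly when $(u/2,v|_{y>0})$ solves the system of \cite{BRR} with exchange rates $\mub$ and $1/2$. If $D>2d$, then (\ref{dispersion}) holds with equalities and describes the critical exponential solution. If $D\leq2d$, then $c_0^*=2\sqrt{df'(0)}$, and one takes $\la=c_0^*/(2d)$ and $\beta=0$.

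For fixed $\e>0$, system (\ref{nonlocal}) has a classical solution, bounded on bounded time intervals (see Section \ref{secfinite}), and obeys the comparison principle (Lemma \ref{comparison}). In particular $u_\e,v_\e\geq0$.

\subsection{Construction of the supersolutions}
We smooth out the corner of a profile $b+ae^{-\beta|y|}$ in a way that cancels the singular terms of (\ref{nonlocal}).

\begin{lem}\label{profile}
Let $a,b,\beta>0$ satisfy $(1+2d\beta)a+b>\mub$. There are smooth functions $\phi_\e$, converging uniformly on $\R$ to $\phi(y)=b+ae^{-\beta|y|}$, with the following property for small $\e$. If a smooth function $h=h(t,x)>0$ satisfies
\begin{align}
\partial_th-D\partial_{xx}h+(\mub-\sup\phi_\e)h&\geq0,\label{road}\\
(\partial_th-d\partial_{xx}h)\phi_\e+d\beta^2(b-\phi_\e)h&\geq f(h\phi_\e),\label{field}
\end{align}
then $(h,h\phi_\e)$ is a supersolution of (\ref{nonlocal}).
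\end{lem}

\begin{proof}
The function $G(y)=e^{-\beta|y|}/(2d\beta)$ solves $-dG''+d\beta^2G=\delta_0$. Set
$$
\kappa=\mub-2d\beta a,\qquad \phi_\e=b+G*(\mu_\e-\kappa\nu_\e).
$$
Since $G$ is Lipschitz, $\phi_\e$ converges uniformly to $b+(\mub-\kappa)G=\phi$. The hypothesis says that $\phi(0)>\kappa$. Hence $\phi_\e>\kappa$ on the support of $\nu_\e$ for small $\e$, and then
$$
-d\phi_\e''+\nu_\e\phi_\e-\mu_\e=d\beta^2(b-\phi_\e)+\nu_\e(\phi_\e-\kappa)\geq d\beta^2(b-\phi_\e).
$$
So (\ref{field}) implies the supersolution inequality in the field. The inequality on the road follows from (\ref{road}), because $\int\nu_\e\phi_\e\leq\sup\phi_\e$.
\end{proof}

\begin{prop}\label{upper}
Fix an initial datum.
\begin{enumerate}
\item For each $c>c_0^*$ there are $A,\la>0$ such that, for all small $\e$,
$$u_\e(t,x)\leq Ae^{-\la(|x|-ct)}\qquad(t\geq0,\ x\in\R).$$
\item For each $\eta>0$ there are $A,\sigma>0$ such that, for all small $\e$,
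$$u_\e(t,x)\leq\frac1\mub+\eta+Ae^{-\sigma t}\qquad(t\geq0,\ x\in\R).$$
\end{enumerate}
\end{prop}

\begin{proof}
\textit{First bound.} Take $\la,\beta$ from Proposition \ref{known}. As $c>c_0^*$, both inequalities in (\ref{dispersion}) are strict, so we may increase $\beta$ slightly and assume $\beta>0$. Apply Lemma \ref{profile} with $a=\mub/(1+2d\beta)$ and with $b>0$ so small that $a+b<c\la-D\la^2+\mub$. For small $\e$,
$$
b/2\leq\phi_\e\leq c\la-D\la^2+\mub .
$$
Thus both functions $h=Ae^{-\la(\pm x-ct)}$ satisfy (\ref{road}). They also satisfy (\ref{field}), whose left-hand side is at least
$$
(c\la-d\la^2-d\beta^2)h\phi_\e\geq f'(0)h\phi_\e\geq f(h\phi_\e).
$$
Choose $A$ so that $u_0$ and $2v_0/b$ lie below $Ae^{-\la|x|}$, and apply the comparison principle with each sign.

\textit{Second bound.} Let $A=\|u_0\|_\infty+2\|v_0\|_\infty/\mub$ and $h(t)=1/\mub+\eta+Ae^{-\sigma t}$, with $\sigma\in(0,\mub/10)$ to be chosen. Apply Lemma \ref{profile} with $\beta=1/d$, $a=2\sigma$ and $b=\mub-4\sigma$. This is allowed since $3a+b>\mub$. For small $\e$,
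$$
\mub-5\sigma\leq\phi_\e\leq\mub-\sigma .
$$
Since $h'\geq-\sigma h$, inequality (\ref{road}) holds, and the left-hand side of (\ref{field}) is at least $-\sigma(\mub+3/d)h(0)$. For small $\sigma$, the function $h\phi_\e$ takes its values in $I=[1+\mub\eta/2,\ \mub h(0)]$. Neither $h(0)$ nor $I$ depends on $\sigma$, and $\max_If<0$ by (\ref{kpp}). Hence (\ref{field}) holds once $\sigma$ is fixed small enough. Finally $\phi_\e\geq\mub/2$, so $(h,h\phi_\e)\geq(u_0,v_0)$ at $t=0$, and comparison gives $u_\e\leq h$.
\end{proof}

\section{Finite time convergence}\label{secfinite}

We write both systems as fixed point problems that involve only the free heat kernels. In this section, $C$ denotes constants independent of $\e\in[0,1]$ and of $t$.

\subsection{A common integral formulation}
Let $P_t=e^{tD\partial_{xx}}$, $H_t=e^{td\Delta}$ and $g_t(y)=(4\pi dt)^{-1/2}e^{-y^2/(4dt)}$. For a bounded continuous function $h$ on $\R^2$ and a finite measure $\rho$ on $\R$, put
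$$
H_t[h\rho](x,y)=\iint g_t(x-\xi)\,g_t(y-z)\,h(\xi,z)\,d\xi\,\rho(dz).
$$
Let $\rho_\e$ stand for $\mu_\e$ or $\nu_\e$, including the case $\e=0$. This measure is supported in $[-\e,\e]$, and its mass does not depend on $\e$. From $\int g_t=1$ and $g_t\leq Ct^{-1/2}$ we get
\begin{equation}\label{smoothing}
\|H_t[h\rho_\e]\|_\infty\leq Ct^{-1/2}\|h\|_\infty .
\end{equation}
Moreover $|g_t(y-z)-g_t(y)|\leq C\min(t^{-1/2},|z|t^{-1})\leq C|z|^{1/2}t^{-3/4}$. Replacing first $h(\xi,z)$ by $h(\xi,0)$, and then $g_t(y-z)$ by $g_t(y)$, we obtain
\begin{equation}\label{consistency}
\|H_t[h\rho_\e]-H_t[h\rho_0]\|_\infty\leq Ct^{-1/2}\sup_{\xi\in\R,\,|z|\leq\e}|h(\xi,z)-h(\xi,0)|+C\sqrt\e\,t^{-3/4}\|h\|_\infty .
\end{equation}

Fix $T>0$. Let $X$ be the Banach space of pairs $w=(u,v)$ of bounded, uniformly continuous functions on $[0,T]\times\R$ and $[0,T]\times\R^2$. For $\e\in[0,1]$ define
$$
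\F_\e w(t)=\begin{pmatrix}
P_tu_0+\displaystyle\int_0^tP_{t-s}\Big[\int v(s,\cdot,y)\,\nu_\e(dy)-\mub u(s)\Big]ds\\[3mm]
H_tv_0+\displaystyle\int_0^tH_{t-s}\big[f(v(s))+u(s)\mu_\e-v(s)\nu_\e\big]ds
\end{pmatrix}.
$$
Then $\F_\e$ maps $X$ into $X$. Indeed, $u_0$ and $v_0$ are uniformly continuous. In the time integrals, the range $t-s<\tau$ contributes $O(\sqrt\tau)$ by (\ref{smoothing}), and the rest is Lipschitz in $(t,x,y)$ for each $\tau>0$.

Integration by parts on each side of the road shows that the last two lines of (\ref{local}) read
$$
\partial_tv-d\Delta v=f(v)+u\mu_0-v\nu_0
$$
in the sense of distributions. By uniqueness of bounded solutions of the heat equation, a bounded continuous pair with datum $(u_0,v_0)$ is therefore a distributional solution of (\ref{nonlocal}), or of (\ref{local}) when $\e=0$, if and only if it is a fixed point of $\F_\e$. We understand solutions in this sense. It includes all bounded classical solutions, in particular those of Proposition \ref{known}. For $\e>0$, every solution is classical for $t>0$ by interior parabolic regularity.

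\subsection{Proof of Theorem \ref{finite}}
By (\ref{smoothing}) and the Lipschitz bound on $f$, any two bounded continuous pairs $w,\tilde w$ satisfy
$$
\|(\F_\e w-\F_\e\tilde w)(t)\|_\infty\leq C\int_0^t\big(1+(t-s)^{-1/2}\big)\|(w-\tilde w)(s)\|_\infty\,ds .
$$
For the norm $N(w)=\sup_{t\leq T}e^{-Kt}\|w(t)\|_\infty$, the Lipschitz constant of $\F_\e$ is thus at most $C(K^{-1}+\sqrt{\pi/K})$. Fix $K$, independent of $\e$, so that this is at most $1/2$. Then each $\F_\e$ has a unique bounded continuous fixed point, and it lies in $X$. As $T$ is arbitrary, both systems have a unique global solution.

Let $w_\e=(u_\e,v_\e)$ and $w=(u,v)$ be the fixed points of $\F_\e$ and $\F_0$. Since $v$ is uniformly continuous,
$$
\omega(\e):=\sup_{t\leq T,\ x\in\R,\ |y|\leq\e}|v(t,x,y)-v(t,x,0)|\underset{\e\to0}{\longrightarrow}0 .
$$
The first component of $\F_\e w-\F_0w$ is bounded by $T\omega(\e)$. For the second, we integrate (\ref{consistency}) in time, with $h=u(s)$ and $h=v(s)$. This gives a constant $C'$, depending on $T$ and $w$ but not on $\e$, such that
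$$
N(w_\e-w)\leq N(\F_\e w_\e-\F_\e w)+N(\F_\e w-\F_0w)\leq\tfrac12N(w_\e-w)+C'\big(\omega(\e)+\sqrt\e\big).
$$
Hence $N(w_\e-w)\to0$. \qed

\medskip
In particular $u,v\geq0$, as limits of nonnegative functions.

\section{Uniform spreading}\label{secspread}

We now prove Theorem \ref{main}.

\paragraph{First part: $c>c_0^*$}
Apply the first bound of Proposition \ref{upper} with a speed $c'\in(c_0^*,c)$. For small $\e$ and $|x|>ct$, it gives $0\leq u_\e(t,x)\leq Ae^{-\la(c-c')t}$, with $A$ and $\la$ independent of $\e$. \qed

\paragraph{Second part: $c<c_0^*$}
The second bound of Proposition \ref{upper}, used with $\eta/2$, gives the required estimate from above. It remains to fix $\alpha\in(0,1/\mub)$ and to show that $u_\e(t,x)\geq\alpha$ for $|x|\leq ct$, all large $t$ and all small $\e$.

\textit{Step 1. A bump on the road.} We have $u\not\equiv0$. Otherwise $v_0\not\equiv0$, and the first equation of (\ref{local}) gives $v(t,x,0)\equiv0$. The exchange terms then vanish, so $\partial_tv-d\Delta v=f(v)\geq-Lv$ in the whole plane. This forces $v(t)\geq e^{-Lt}H_tv_0>0$, a contradiction.

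Pick $(t_0,x_0)$ with $u(t_0,x_0)>0$. Choose a continuous function $\chi\not\equiv0$, supported in $[-1,1]$, with $0\leq\chi\leq\alpha$ and with $\chi<u(t_0,x_0+\cdot)$ on its support. By Theorem \ref{finite}, $\chi\leq u_\e(t_0,x_0+\cdot)$ on $\R$ for small $\e$. Let $\ut_\e$ and $\ut$ be the road densities of the solutions of (\ref{nonlocal}) and (\ref{local}) with datum $(\chi,0)$. Since $v_\e\geq0$, comparison and invariance under translations in $t$ and $x$ give
\begin{equation}\label{below}
u_\e(t,x)\geq\ut_\e(t-t_0,x-x_0)\qquad(t\geq t_0,\ x\in\R).
\end{equation}

\textit{Step 2. A bounded time interval.} Fix $c'\in(c,c_0^*)$. Proposition \ref{known}, applied to $(\chi,0)$ with a speed in $(c',c_0^*)$, provides $T>0$ such that $\ut(t,x)>\alpha$ for $t\geq T$ and $|x|\leq c't+1$. The part of this region where $t\leq2T$ is compact. By Theorem \ref{finite}, there is $\e_0>0$ such that, for $\e<\e_0$, both (\ref{below}) and the property
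\begin{equation}\label{plateau}
\ut_\e(t,x)\geq\alpha\quad\text{for all }|x|\leq c't+1
\end{equation}
hold, the latter at every time $t\in[T,2T]$.

\textit{Step 3. Induction.} Let $\e<\e_0$, and suppose that (\ref{plateau}) holds at a time $s$. For every $|\xi|\leq c's$ we then have $\ut_\e(s,\cdot)\geq\chi(\cdot-\xi)$, and the field density at time $s$ is nonnegative. By comparison and by (\ref{plateau}) at time $T$,
$$
\ut_\e(s+T,x)\geq\ut_\e(T,x-\xi)\geq\alpha\qquad\text{for }|x-\xi|\leq c'T+1 .
$$
As $\xi$ varies, these intervals cover $\{|x|\leq c'(s+T)+1\}$. So (\ref{plateau}) holds at time $s+T$, and therefore at every time $t\geq T$.

Finally, let $t\geq\max\{t_0+T,\ (|x_0|+c't_0)/(c'-c)\}$ and $|x|\leq ct$. Then $|x-x_0|\leq c'(t-t_0)$, so (\ref{below}) and (\ref{plateau}) give $u_\e(t,x)\geq\alpha$ for all $\e<\e_0$. \qed

\begin{remark}
Let $c_\e^*$ and $U_\e$ be the spreading speed and the steady road density obtained in \cite{P1} for fixed $\e$. Their convergence, a preliminary step in \cite{P2}, is here a consequence. Letting $t\to+\infty$ in the first bound of Proposition \ref{upper} gives $\limsup_{\e\to0}c_\e^*\leq c_0^*$. Doing so in the second part of Theorem \ref{main} gives $\liminf_{\e\to0}c_\e^*\geq c_0^*$ and $U_\e\to1/\mub$.
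\end{remark}

\begin{appendices}
\section{The comparison principle}

The following standard fact is stated in \cite{P1}. We include a proof for completeness. Sub- and supersolutions are classical for $t>0$ and continuous up to $t=0$.

\begin{lemA}\label{comparison}
Fix $\e>0$. On $[0,T]$, let $(\underline u,\underline v)$ be a subsolution of (\ref{nonlocal}) bounded from above, and $(\overline u,\overline v)$ a supersolution bounded from below. If $(\underline u,\underline v)\leq(\overline u,\overline v)$ at $t=0$, then the same holds on $[0,T]$.
\end{lemA}

\begin{proof}
Set $p=\underline u-\overline u$, $q=\underline v-\overline v$ and $M=1+L+\|\mu_\e\|_\infty$. Let $\tau\leq\min(T,1/(2M))$, and let $m<+\infty$ be the supremum of $p^+$ and $q^+$ over the times $t\leq\tau$. For these times,
$$
\partial_tp-D\partial_{xx}p\leq Mm\ \text{ where }p>0,\qquad
\partial_tq-d\Delta q\leq Mm\ \text{ where }q>0 .
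$$
The maximum principle for the heat operator, for functions bounded from above, gives $p,q\leq Mmt$. Hence $m\leq m/2$, so $m=0$. Finitely many such steps cover $[0,T]$.
\end{proof}
\end{appendices}

\end{document}
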